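\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Blow-up of 2D Navier--Stokes with viscous heating]{Finite-time blow-up of 2D Navier--Stokes with viscous heating and small viscosity contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional inhomogeneous incompressible Navier--Stokes equations with viscous heating and no heat conduction. We show that smooth solutions can blow up in finite time. The viscosity is a real analytic function of density and temperature, uniformly as close to a constant as we please. There is no force, boundary or vacuum. Initially the temperature is constant, the density is a small $C^\infty$ perturbation of a constant, and the velocity is a Taylor--Green vortex. We prove the same result for homogeneous fluids whose viscosity depends on a structure parameter with autocatalytic, dissipation-driven kinetics, for every nonconstant monotone viscosity law of small contrast.
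\end{abstract}

\maketitle

\section{Introduction}

Let an incompressible fluid of variable density fill the torus $\T^2=\R^2/2\pi\mathbb Z^2$. Its velocity $u$, density $\rho$ and pressure $P$ satisfy
\begin{equation}\label{NS}
\nabla\cdot u=0,\qquad D_t\rho=0,\qquad \rho D_tu=\nabla\cdot(\mu\,\D u)-\nabla P,
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$ and $\D u=\nabla u+\nabla u^{T}$. Friction heats the fluid. If heat conduction is neglected, the temperature $\theta$ obeys
\begin{equation}\label{heat}
\rho D_t\theta=\tfrac12\,\mu\,|\D u|^2,\qquad \mu=\mu(\rho,\theta),
\end{equation}
and the total energy $\int\rho(\theta+\frac12|u|^2)\,dx$ is conserved.

Dissipation may also change the viscosity by changing the microstructure of the fluid. In that case \eqref{heat} is replaced by a law for a structure parameter $\lambda\in[0,1]$,
\begin{equation}\label{structure}
\rho D_t\lambda=g(\lambda)\,|\D u|^2,\qquad \mu=\mu(\lambda).
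\end{equation}

We are concerned with the global regularity problem for these systems. Suppose that $\mu$ is smooth and lies between two positive constants, and that the density is positive. Do smooth data give global smooth solutions, as they do when $\mu$ is constant? We show that the answer is no, however close the two constants are.

\subsection{Previous Results.}
For constant viscosity, Ladyzhenskaya and Solonnikov \cite{LS} proved global regularity for \eqref{NS} in two dimensions. For $\mu=\mu(\rho)$, Lions \cite{Lions} constructed global weak solutions. Desjardins \cite{Des} showed that they propagate $H^1$ regularity when $\mu$ is uniformly close to a constant.

A viscosity contrast which is small in terms of the data gives global well-posedness. This was proved by Abidi and Zhang \cite{AZ} for regular densities, by Paicu and Zhang \cite{PZ} for densities with striated regularity, and by Gancedo and Garc\'ia-Ju\'arez \cite{GG} for $C^{1+\gamma}$ patches. Liao and Zimmermann \cite{LZ} allow a large contrast under a smallness condition on the velocity. In all of these works the viscosity is constant along particle paths.

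Less is known when dissipation acts back on the viscosity. With heat conduction, there is a large-data theory of weak solutions \cite{BFM}. Without it, the classical results concern one-dimensional shear flows. There, global smooth solutions exist under structural conditions on $\mu(\theta)$, by work of Dafermos and Hsiao \cite{DH} and Tzavaras \cite{Tz}. Kinetics driven by the dissipation rate were proposed by Fredrickson \cite{Fr}, and \cite{MW} surveys structure-parameter models. To our knowledge, neither large-data global regularity nor a singularity from smooth data was known for \eqref{NS} with \eqref{heat} or \eqref{structure} in two dimensions, with viscosity bounded above and below.

Two known phenomena are related to our construction. First, the strain at a point can accumulate contributions from sectors at many scales. This occurs in Meyers' example for elliptic equations \cite{Mey} and in the work of Kiselev and \v Sver\'ak on the Euler equations \cite{KS}. Second, a singularity can be built from a sequence of ever smaller perturbations, each amplified by the previous ones. C\'ordoba and Mart\'inez-Zoroa \cite{CM} did this for the porous media equation with a smooth source; see \cite{Dai,Zheng} for the unforced equation.

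\subsection*{Main Results.}
Denote the Taylor--Green vortex by
\[
V(x)=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2).
\]
In both theorems, $\delta_0\in(0,\frac14)$ is the same absolute constant, and $T_*$ is the maximal existence time of the smooth solution.

\begin{thm}\label{thmheat}
Let $0<|\delta|\le\delta_0$ and
\begin{equation}\label{law}
\mu(\rho,\theta)=1+\delta\,\frac{(\rho-1)e^\theta}{\sqrt{1+(\rho-1)^2e^{2\theta}}}.
\end{equation}
For every $m\in\mathbb N$ and $\varepsilon>0$ there exist $M\in\mathbb N$, $a\in(0,\varepsilon)$ and $\rho_0\in C^\infty(\T^2)$, with $\rho_0\ge1$ and $\|\rho_0-1\|_{C^m}<\varepsilon$, such that the solution of \eqref{NS}, \eqref{heat} with data
\[
\rho(x,0)=\rho_0(x),\qquad u(x,0)=aM\,V(Mx),\qquad \theta(x,0)=1
\]
satisfies
\[
T_*<\varepsilon,\qquad \limsup_{t\to T_*}\|(\rho,u,\theta)(t)\|_{H^3}=\infty .
\]
\end{thm}

This follows from the proof of our second result, which covers a whole class of laws. Assume that $\mu,g\in C^\infty([0,1])$ and
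\begin{equation}\label{hyp}
\begin{gathered}
\mu\ \text{is monotone},\qquad \mu(0)=1,\qquad \mu(1)=1+\delta,\\
g(0)=g(1)=0,\qquad g'(0)>0,\qquad g>0\ \text{on }(0,1).
\end{gathered}
\end{equation}
The model case is $\mu=1+\delta\lambda$ and $g=\lambda(1-\lambda)$.

\begin{thm}\label{thmstructure}
Let $\mu,g$ satisfy \eqref{hyp} with $0<|\delta|\le\delta_0$. For every $m\in\mathbb N$ and $\varepsilon>0$ there exist $M\in\mathbb N$, $a\in(0,\varepsilon)$ and $\lambda_0\in C^\infty(\T^2;[0,1))$, with $\|\lambda_0\|_{C^m}<\varepsilon$, such that the solution of \eqref{NS}, \eqref{structure} with data
\[
\rho(x,0)=1,\qquad u(x,0)=aM\,V(Mx),\qquad \lambda(x,0)=\lambda_0(x)
\]
satisfies
\[
T_*<\varepsilon,\qquad \limsup_{t\to T_*}\|(u,\lambda)(t)\|_{H^3}=\infty .
\]
\end{thm}

The datum $\lambda_0$ is a sum of seeds around a stagnation point. The $k$-th seed has amplitude about $e^{-k^3}$ and occupies four annular sectors of radius about $e^{-k^2}$. It is negligible until the accumulated dissipation at the stagnation point, suitably normalized, reaches $k^3$. It then becomes an inclusion of viscosity $1+\delta$. The sectors are placed where a certain even singular kernel has the sign of $\delta$, so this inclusion multiplies the strain at all smaller scales by at least $1+|\delta|/3$. The strain thus grows geometrically in $k$ while the thresholds grow polynomially, and the waiting times are summable.

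Dissipation is quadratic in the strain, whereas deformation is linear. For this reason the sectors hardly move during the whole process. We control the inclusions only in measure, and use no quantitative bound on $\nabla\mu$ at positive times.

\begin{remark}
The cases $\mu=\mu(\rho)$ and $\mu=\mu(\theta)$ are not settled here, because our argument needs a state which dissipation destabilizes at an exponential rate. The law \eqref{law} is bounded and analytic, but $\partial_\rho\mu$ is unbounded as $\theta\to\infty$. In Theorem \ref{thmstructure} every derivative of $\mu$ and $g$ is bounded. The proofs are by contradiction and do not give the profile of the singularity.
\end{remark}

\noindent\textbf{Outline of the paper:} Section \ref{sec2} contains the local theory, the construction of the data and the proof of blow-up, in six steps. Steps 1 and 2 show that inertia is negligible at small scales. Step 3 separates the scales. Step 4 shows that no seed acts too early, and Step 5 that each seed eventually amplifies the strain. Step 6 closes a continuity argument. Section \ref{sec3} deduces Theorem \ref{thmheat}.

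\section{Proof of Theorem \ref{thmstructure}}\label{sec2}

\subsection{Local theory and initial data:}
Both systems couple \eqref{NS} to an equation $\rho D_t\phi=G(\rho,\phi)|\D u|^2$, with $G$ and $\mu(\rho,\phi)\ge\frac12$ smooth. (For \eqref{structure}, extend $\mu$ and $g$ to $\R$.) The local theory for $\rho_0\geq1$ is standard, and we recall the estimate behind it. For $m\ge3$ let
\[
E_m=\|\rho\|_{H^m}^2+\|\phi\|_{H^m}^2+\sum_{|\alpha|\le m}\int\rho\,|\partial^\alpha u|^2dx .
\]
Both the source $G|\D u|^2$ in $H^m$ and, by the pressure equation, $D_tu$ in $H^{m-1}$ are bounded linearly in the top-order norm $\|\nabla u\|_{H^m}$. The usual product and commutator estimates therefore give
\[
\frac{d}{dt}E_m+\frac12\|\nabla u\|_{H^m}^2\le C_m\big(E_{\max\{3,m-1\}}\big)\,\big(1+\|\nabla u\|_{H^3}\big)E_m .
\]
The difference of two solutions is estimated in $L^2$ in the same way. Hence smooth data have a unique maximal smooth solution, whose $H^3$ norm is unbounded if $T_*<\infty$. It remains to bound $T_*$.

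From now on $\mu$ and $g$ satisfy \eqref{hyp}. The letter $C$ denotes \emph{absolute} constants. We decrease $\delta_0$ finitely many times, so that the quantities $C|\delta|$ below are small. The construction depends on an integer $N$, which is always taken large in terms of $\mu$ and $g$. Set
\begin{equation}\label{param}
a=N^{-6},\qquad M=N^{11},\qquad \kappa=g'(0)M^2,\qquad r_k=e^{-k^2}\quad(k\ge N).
\end{equation}
We first study \eqref{NS} together with the rescaled law
\begin{equation}\label{scaled}
\rho D_t\lambda=M^2g(\lambda)|\D u|^2 .
\end{equation}

Let $H$ be a positive solution of $gH'=g'(0)H$ on $(0,1)$. The function $g'(0)/g(\lambda)-1/\lambda$ is smooth at $0$, and $1/g$ is not integrable at $1$. So $H$ extends to a smooth diffeomorphism from $[0,1)$ onto $[0,\infty)$. After multiplying $H$ by a large constant, we have
\begin{equation}\label{H}
\lambda\le H(\lambda),\qquad |\mu(\lambda)-1|\le|\delta|\min\{1,H(\lambda)\}.
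\end{equation}
Let $X$ be the flow of $u$ and put $z=H(\lambda)$. Then \eqref{scaled} integrates to
\begin{equation}\label{z}
z(X(x,t),t)=z_0(x)\,e^{Q(x,t)/\rho_0(x)},\qquad Q(x,t)=\kappa\int_0^t|\D u|^2(X(x,\tau),\tau)\,d\tau .
\end{equation}

Write $\omega$ for the polar angle of $x\in[-\pi,\pi)^2$ and $B_r$ for the disc of radius $r$ about $0$. Define
\[
\Sigma=\{1<|x|<2,\ \delta\cos4\omega>0\},\qquad \Sigma_k=r_k\Sigma,\qquad \Omega_k=\{r_k/2<|x|<4r_k\}.
\]
The annuli $\Omega_k$ are disjoint. Fix $\chi\in C_c^\infty(\Sigma)$, even in $x_1$ and in $x_2$, with $0\le\chi\le1$ and $|\Sigma\setminus\{\chi=1\}|\le|\delta|$. Put
\begin{equation}\label{data}
z_0(x)=\sum_{k\ge N}e^{-k^3}\chi(x/r_k),\qquad \lambda_0=H^{-1}(z_0),\qquad u_0=aV .
\end{equation}
The $k$-th term has $C^m$ norm at most $e^{mk^2-k^3}\|\chi\|_{C^m}$. Hence $\lambda_0\in C^\infty(\T^2)$ and, for each fixed $m$,
\begin{equation}\label{smalldata}
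\|\lambda_0\|_{C^m}\le e^{-N^3/2}\quad\text{for $N$ large}.
\end{equation}

\begin{prop}\label{prop}
Let $0<|\delta|\le\delta_0$ and let $N$ be large. Let $\rho_0$ be smooth and even in each variable, with $1\le\rho_0\le1+2\lambda_0$. Then the solution of \eqref{NS}, \eqref{scaled} with data $(\rho_0,u_0,\lambda_0)$ has $T_*\le a$.
\end{prop}

This implies Theorem \ref{thmstructure}. Indeed, solve \eqref{NS}, \eqref{structure} with data
\[
\big(\rho_0(Mx),\,aMV(Mx),\,\lambda_0(Mx)\big).
\]
By uniqueness the solution is $2\pi/M$-periodic. So $(\rho,M^{-1}u,\lambda)(x/M,t/M^2)$ is the solution in Proposition \ref{prop}, and the original lifespan is at most $a/M^2$. Now take $\rho_0=1$ and use \eqref{param} and \eqref{smalldata}.

\subsection{Blow-up:}
We prove Proposition \ref{prop}. Suppose that the solution is smooth on $[0,a]$.

By uniqueness it keeps the symmetries of the data. That is, if $S$ is the reflection in either axis, then $\rho\circ S=\rho$, $\lambda\circ S=\lambda$ and $u\circ S=Su$. In particular $u$ is odd, $\lambda(0,t)=0$, and
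\[
\nabla u(0,t)=s(t)J,\qquad J=\nabla V(0)=\operatorname{diag}(1,-1),
\]
for a scalar function $s$. The accumulated dissipation at the origin is
\[
R(t)=Q(0,t)=8\kappa\int_0^ts(\tau)^2\,d\tau .
\]
We have $1\le\rho\le1+2e^{-N^3}$. Also, $\lambda(\cdot,t)$ vanishes outside $X(B_{2r_N},t)$, a set of measure $4\pi r_N^2$. We write $w=D_tu$ and normalize $P$ to have mean zero.

\medskip
\noindent\textbf{Step 1:} $\nabla u$ and $P$ in terms of $w$.
\medskip

We use the perturbative Stokes estimate of \cite{Des}, in the form given in \cite{GG}. Let $\PP$ be the Leray projector and $F=(\mu-1)\D u$. Since $\rho w=\Delta u+\nabla\cdot F-\nabla P$,
\begin{equation}\label{rep}
\nabla u=b+\cT F,\qquad b=\nabla\Delta^{-1}\PP(\rho w),\qquad \cT=\nabla(-\Delta)^{-1}\PP\,\nabla\cdot{} .
\end{equation}
The operator $\cT$ is bounded on $L^8$, and $|\mu-1|\le|\delta|$. Using also $H^1\subset L^8$ and $\nabla P=(I-\PP)(\nabla\cdot F-\rho w)$, we obtain
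\begin{equation}\label{L8}
\|\nabla u\|_{L^8}+\|P\|_{L^8}\le C\|w\|_{L^2}.
\end{equation}

For $0<|x|<1$, the kernel of $\cT$ is the sum of a smooth function and the corresponding kernel on $\R^2$. The latter is even, smooth away from $0$ and homogeneous of degree $-2$. We need one entry explicitly. For a scalar function $f$, the map $f\mapsto(\cT(fJ))_{11}$ has symbol
\[
-\frac{2\xi_1^2\xi_2^2}{|\xi|^4}=\frac{\cos(4\arg\xi)-1}{4}.
\]
The Fourier transform of $\mathrm{p.v.}\,|x|^{-2}\cos4\omega$ is $\frac\pi2\cos(4\arg\xi)$ \cite[Ch.~III, \S3]{Stein}. So, away from the origin, the kernel of this map on $\R^2$ is
\begin{equation}\label{kernel}
\frac{\cos4\omega}{2\pi|x|^2}.
\end{equation}

\medskip
\noindent\textbf{Step 2:} $w\in L^\infty(0,a;L^2)\cap L^2(0,a;H^1)$.
\medskip

We claim that
\begin{equation}\label{accel}
\sup_{[0,a]}\|\rho w+2aV\|_{L^2}\le Ca^{3/2}=CaN^{-3},\qquad \int_0^a\|w\|_{H^1}^2dt\le Ca^2 .
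\end{equation}
The proof uses Hoff's estimate for the material derivative \cite{Hoff}, with the pressure handled as in \cite{GG}. There is an additional term because $D_t\mu\ne0$.

Let $\sigma=\mu\D u-PI$. Apply $D_t$ to $\rho w=\nabla\cdot\sigma$ and test with $w$. This gives
\[
\frac12\frac d{dt}\int\rho|w|^2=-\int D_t\sigma_{ij}\,\partial_jw_i+\int\sigma_{ij}\,\partial_ju_l\,\partial_lw_i .
\]
We have $D_t\partial_ju_i=\partial_jw_i-\partial_ju_l\partial_lu_i$. The function $q=\nabla\cdot w=\partial_iu_l\partial_lu_i$ therefore satisfies $|D_tq|\le C|\nabla u|(|\nabla w|+|\nabla u|^2)$. Moreover $\int qD_tP=\frac d{dt}\int Pq-\int PD_tq$. Hence $\mathcal E=\int\rho|w|^2-2\int Pq$ obeys
\[
\frac{d\mathcal E}{dt}+\int\mu|\D w|^2\le C\int(|\nabla u|+|P|)\,|\nabla u|\,\big(|\nabla w|+|\nabla u|^2\big)+C\int|D_t\mu||\nabla u||\nabla w| .
\]
By \eqref{scaled}, $D_t\mu$ vanishes where $\lambda=0$. H\"older's inequality and \eqref{L8} give, for $N$ large,
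\[
\int|D_t\mu|^2|\nabla u|^2\le C\|\mu'g\|_{L^\infty}^2M^4r_N^{1/2}\|\nabla u\|_{L^8}^6\le\|w\|_{L^2}^6 .
\]
Since $\int|\D w|^2\ge2\int|\nabla w|^2$, we deduce from \eqref{L8} and Young's inequality that
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}+\|\nabla w\|_{L^2}^2\le C\big(\|w\|_{L^2}^4+\|w\|_{L^2}^6\big),\qquad \Big|\mathcal E-\int\rho|w|^2\Big|\le C\|w\|_{L^2}^3 .
\end{equation}

At $t=0$, put $v=w+2aV$. Since $\Delta V=-2V$,
\[
\rho_0v+\nabla P=2a(\rho_0-1)V+a\nabla\cdot\big((\mu(\lambda_0)-1)\D V\big).
\]
By \eqref{smalldata}, the right side has $L^2$ norm at most $a^2$. Also $\|(I-\PP)v\|_{L^2}\le C\|q(0)\|_{L^2}\le Ca^2$. Testing with $\PP v$ yields $\|v\|_{L^2}\le Ca^2$. As $a$ is small, \eqref{energy} and a continuity argument now give
\begin{equation}\label{energy2}
\int\rho|w|^2(t)+\int_0^t\|\nabla w\|_{L^2}^2\,d\tau\le4a^2\|V\|_{L^2}^2+Ca^3,\qquad 0\le t\le a .
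\end{equation}
This proves the second bound in \eqref{accel}.

It also gives $\|\partial_tu\|_{L^2}\le Ca$, so that $\|u-aV\|_{L^2}\le Ca^2$ on $[0,a]$. Since $\|F\|_{L^1}\le Cr_Na$,
\[
\int\rho w\cdot V=-2\int u\cdot V-\int F:\nabla V=-2a\|V\|_{L^2}^2+O(a^2).
\]
By \eqref{energy2} and $\rho\le1+a$, we have $\|\rho w\|_{L^2}^2\le4a^2\|V\|_{L^2}^2+Ca^3$. When we expand $\|\rho w+2aV\|_{L^2}^2$, the terms of order $a^2$ cancel. This proves \eqref{accel}.

\medskip
\noindent\textbf{Step 3:} Separation of scales.
\medskip

Define
\[
\|f\|_k=\Big(r_k^{-2}\!\int_{\Omega_k}|f|^8dx\Big)^{1/8},\qquad y_k(t)=\Big(r_k^{-2}\!\int_{\Sigma_k}\min\{1,z(X(x,t),t)\}^8dx\Big)^{1/8}.
\]
Note that $y_k\le|\Sigma|^{1/8}\le2$. Until the end of Step 6 we work on an interval $[0,T]$, with $T\le a$, on which the following hold for all $k\ge N$:
\begin{align}
|X(x,t)-x|&\le|\delta||x|\quad\text{for }x\in\Sigma_k,\label{B1}\\
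y_k(t)&\le100\,e^{R(t)-k^3}.\label{B2}
\end{align}
By \eqref{B1}, $X(\Sigma_k,t)\subset\Omega_k$. Thus $F=\sum_kF_k$ with $F_k=F1_{\Omega_k}$. Since $X$ preserves measure, \eqref{H} gives $\|\mu-1\|_k\le|\delta|y_k$.

Errors will be measured by
\[
\epsilon_k(t)=e^{-k}\big(a+\|w(t)\|_{H^1}\big).
\]
By \eqref{param} and \eqref{accel}, for $N$ large,
\begin{equation}\label{eps}
\kappa\int_0^a\epsilon_k^2\,dt\le e^{-k},\qquad k\ge N .
\end{equation}

We start with $b$. From \eqref{accel} we have $\|b-a\nabla V\|_{H^1}\le CaN^{-3}$. Let $b_k$ be the mean of $b$ over $B_{4r_k}$. The means of a function $f$ over $B_r$ and $B_{2r}$ differ by at most $C\|\nabla f\|_{L^2(B_{2r})}$. Together with the Sobolev--Poincar\'e inequality, this gives
\begin{equation}\label{b1}
\|b-b_k\|_k\le CaN^{-3},\qquad |b_{k+1}-b_k|\le CkaN^{-3},\qquad |b_N-aJ|\le Ca/N .
\end{equation}
Since $\|\nabla b\|_{L^4}\le C\|w\|_{H^1}$, Morrey's inequality also gives
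\begin{equation}\label{b2}
\sup_{B_{4r_k}}|b-b_k|\le Cr_k^{1/2}\|w\|_{H^1}\le C\epsilon_k .
\end{equation}

Next, the kernel bounds and the $L^8$ bound for $\cT$ imply
\begin{equation}\label{off}
\begin{aligned}
&|\cT F_j|\le C\|F_j\|_j,\quad |\cT F_j-\cT F_j(0)|\le C\frac{r_k}{r_j}\|F_j\|_j&&\text{on }\Omega_k,\ j<k,\\
&|\cT F_j|\le C\frac{r_j^2}{r_k^2}\|F_j\|_j&&\text{on }\Omega_k,\ j>k,\\
&\|\cT F_k\|_k+|\cT F_k(0)|\le C\|F_k\|_k .
\end{aligned}
\end{equation}
Inserting \eqref{b1} and \eqref{off} in \eqref{rep}, we find
\[
\|\nabla u\|_k\le Cak^2+C|\delta|\sum_{j\le k}\|\nabla u\|_j+C|\delta|\sum_{j>k}\frac{r_j^2}{r_k^2}\|\nabla u\|_j .
\]
The quantity $A=\sup_k2^{-k}\|\nabla u\|_k$ is finite because $u$ is smooth. It satisfies $A\le Ca+C|\delta|A$, and hence
\begin{equation}\label{crude}
\|\nabla u\|_k\le Ca2^k .
\end{equation}

We define the strain $s_k(t)$ felt by the $k$-th seed through
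\[
s_kJ=b_k+\sum_{N\le j<k}\cT F_j(0).
\]
The right side is a multiple of $J$ by symmetry and incompressibility. Since $F$ is smooth and $F(0,t)=0$, the integral defining $\cT F(0)$ converges absolutely. Therefore $s_k\to s$ as $k\to\infty$.

We have $r_k/r_{k-1}=e^{1-2k}$, so by \eqref{off} and \eqref{crude} the other annuli contribute errors of size at most $Cae^{-k}$. With \eqref{b1} and \eqref{b2}, we obtain on $\Omega_k$
\begin{equation}\label{dec}
\nabla u=s_kJ+\cT F_k+e_k,\qquad |e_k|\le C\epsilon_k,\qquad \|e_k\|_k\le CaN^{-3}.
\end{equation}
Insert this in $F_k=(\mu-1)\D u\,1_{\Omega_k}$ and absorb the term containing $\cT F_k$. The two bounds for $e_k$ give, respectively,
\begin{equation}\label{Fk}
\|F_k\|_k\le C|\delta|\,y_k\,(|s_k|+\epsilon_k),\qquad \|F_k\|_k\le C|\delta|\,(|s_k|+aN^{-3}).
\end{equation}
Finally,
\begin{equation}\label{rec}
(s_{k+1}-s_k)J=\cT F_k(0)+b_{k+1}-b_k .
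\end{equation}

\medskip
\noindent\textbf{Step 4:} $y_k\le50\,e^{R-k^3}$.
\medskip

Fix $k$ and let $\beta(t)=\min\{1,e^{R(t)-k^3}\}$, a nondecreasing function. Consider first any time at which $R\le(k+1)^3$. By \eqref{B2} and $y_k\le2$, we have $\sum_{j\ge k}y_j\le C\beta$. By \eqref{b2}, \eqref{Fk} and \eqref{rec},
\[
|s_{j+1}-s_j|\le C|\delta|\,y_j|s_j|+C\epsilon_j .
\]
Iterating downwards from $j=\infty$ gives $|s_j|\le C(|s|+\epsilon_k)$ for $j\ge k$. Summing the increments then gives
\begin{equation}\label{close}
|s_k-s|\le C|\delta|\beta|s|+C\epsilon_k\qquad\text{when }R\le(k+1)^3 .
\end{equation}
At such times, \eqref{dec} and \eqref{Fk} allow us to write, on $\Omega_k$,
\begin{equation}\label{split}
\D u=2sJ+G_1+G_2,\qquad \|G_1\|_k\le C|\delta|\beta\,(|s|+\epsilon_k),\qquad |G_2|\le C\epsilon_k .
\end{equation}

Now let $R(t)\le k^3$. By \eqref{eps} and the Cauchy--Schwarz inequality,
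\begin{equation}\label{tiny}
\kappa\int_0^t(|s|\epsilon_k+\epsilon_k^2)\,d\tau\le k^{3/2}e^{-k/2}+e^{-k},
\end{equation}
which is as small as we wish for $N$ large. Thus, for $x\in\Sigma_k$,
\[
|Q(x,t)-R(t)|\le1+Z_1(x)+Z_2(x)^2,
\]
where
\[
Z_1=C\kappa\int_0^t|s|\,|G_1\circ X|\,d\tau,\qquad Z_2^2=C\kappa\int_0^t|G_1\circ X|^2d\tau .
\]
On $[0,t]$ we have $\beta=e^{R-k^3}$ and $R'=8\kappa s^2$. Hence $\kappa\int_0^t\beta^ps^2d\tau\le\beta(t)^p$ for $p=1,2$. Minkowski's inequality, \eqref{split} and \eqref{tiny} yield
\[
\Big(r_k^{-2}\int_{\Sigma_k}(Z_1^8+Z_2^8)\,dx\Big)^{1/8}\le C|\delta|\beta(t).
\]
By Chebyshev's inequality,
\begin{equation}\label{QR}
|Q(\cdot,t)-R(t)|\le3\quad\text{on }\Sigma_k,\ \text{outside a set of measure at most }(C|\delta|\beta(t))^8r_k^2 .
\end{equation}
Outside this set, \eqref{z} and $\rho_0\ge1$ give $z\circ X\le e^3\beta(t)$. Consequently
\begin{equation}\label{B2better}
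y_k(t)\le(2e^3+C|\delta|)\,\beta(t)\le50\,e^{R(t)-k^3}.
\end{equation}
When $R(t)>k^3$, the bound $y_k\le50\,e^{R-k^3}$ follows from $y_k\le2$. So it holds on all of $[0,T]$.

\medskip
\noindent\textbf{Step 5:} $s_{k+1}\ge(1+|\delta|/3)\,s_k$ once $R\ge(k+1)^3$.
\medskip

Suppose that $R(T)\ge(k+1)^3$. Let $t_k$ and $t_{k+1}$ be the first times at which $R$ equals $k^3$ and $(k+1)^3$. Put $L=(k+1)^3-k^3\ge3k^2$. By \eqref{split} and \eqref{eps}, the function
\[
Z(x)=\Big(\kappa\int_{t_k}^{t_{k+1}}|\D u(X(x,\tau),\tau)-2s(\tau)J|^2d\tau\Big)^{1/2}
\]
satisfies
\[
\Big(r_k^{-2}\int_{\Sigma_k}Z^8dx\Big)^{1/8}\le C|\delta|L^{1/2}+Ce^{-k/2}\le C|\delta|L^{1/2}.
\]
Hence $Z\le\frac12L^{1/2}$ outside a set of measure $(C|\delta|)^8r_k^2$. Wherever this holds, the triangle inequality in $L^2(t_k,t_{k+1})$ gives $Q(x,t_{k+1})-Q(x,t_k)\ge L/4$.

Discard also the exceptional set in \eqref{QR} at time $t_k$, and the set where $\chi(x/r_k)\ne1$. In total we have removed measure at most $C|\delta|r_k^2$ from $\Sigma_k$. On $\Sigma_k$ we have $\rho_0\le1+2e^{-k^3}$, and $Q$ is nondecreasing in time. So, for the remaining $x$ and all $t\ge t_{k+1}$,
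\[
\log z(X(x,t),t)\ge-k^3+\frac{k^3-3+3k^2/4}{1+2e^{-k^3}}\ge\frac{N^2}2 .
\]
Since $\mu(H^{-1}(z))\to1+\delta$ as $z\to\infty$, these particles have $|\mu-1-\delta|\le\delta^2$ for $N$ large.

By \eqref{B1}, $X(\Sigma_k,t)$ lies within distance $2|\delta|r_k$ of $\Sigma_k$. The two sets have the same measure, so their symmetric difference has measure at most $C|\delta|r_k^2$. Therefore
\[
\|\mu-1-\delta1_{\Sigma_k}\|_{L^1(\Omega_k)}\le C\delta^2r_k^2,\qquad t_{k+1}\le t\le T .
\]
Together with \eqref{dec} and the second bound in \eqref{Fk}, this gives
\[
\|F_k-2\delta s_k1_{\Sigma_k}J\|_{L^1}\le Cr_k^2\,\big(\delta^2|s_k|+aN^{-3}\big).
\]

We now evaluate $(\cT F_k(0))_{11}$ using \eqref{kernel}. By the choice of $\Sigma$, the main term is
\[
2\delta s_k\int_{\Sigma}\frac{\cos4\omega}{2\pi|x|^2}\,dx=c_0|\delta|s_k,\qquad c_0=\frac{2\log2}{\pi}>\frac25 .
\]
The smooth part of the kernel changes it by at most $Cr_k^2|\delta||s_k|\le\delta^2|s_k|$. From \eqref{rec} and \eqref{b1} we conclude that
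\begin{equation}\label{amp}
|s_{k+1}-(1+c_0|\delta|)s_k|\le C\delta^2|s_k|+CkaN^{-3}\qquad\text{when }R\ge(k+1)^3 .
\end{equation}

Let $\Gamma=1+|\delta|/3$. By \eqref{b1}, $s_N\ge a/2$ on $[0,T]$. For $N$ large we have $kN^{-3}\le\delta^2\Gamma^{k-N}$ for every $k\ge N$. So if $s_k\ge\frac a2\Gamma^{k-N}$, the right side of \eqref{amp} is at most $C\delta^2s_k$, and then $s_{k+1}\ge\Gamma s_k$. By induction,
\begin{equation}\label{growth}
0<s_N\le\dots\le s_n,\qquad s_n\ge\frac a2\,\Gamma^{n-N}\qquad\text{if $n=N$ or $R\ge n^3$.}
\end{equation}

\medskip
\noindent\textbf{Step 6:} The continuity argument.
\medskip

Since $R(T)$ is finite, $[0,T]$ is the union of the intervals
\[
I_N=\{t\le T: R(t)<(N+1)^3\},\qquad I_n=\{t\le T: n^3\le R(t)<(n+1)^3\},\quad n>N .
\]
On $I_n$, estimate \eqref{growth} holds, and \eqref{close} holds for every $k\ge n$. It follows that
\begin{equation}\label{In}
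s_n\le2|s|+C\epsilon_n,\qquad \sup_{k\ge N}|s_k|\le C(s_n+\epsilon_N)\qquad\text{on }I_n .
\end{equation}
By the first inequality, the definition of $R$ and \eqref{eps}, we have $\kappa\int_{I_n}s_n^2\,dt\le Cn^3$. The lower bound in \eqref{growth} then gives
\[
|I_n|\le\frac{Cn^3}{\kappa a^2\,\Gamma^{2(n-N)}},\qquad \int_{I_n}s_n\,dt\le\frac{Cn^3}{\kappa a\,\Gamma^{n-N}} .
\]
Sum over $n$ and use \eqref{param}, \eqref{eps} and \eqref{In}. For a constant $K$ depending only on $\delta$ and $g'(0)$, we obtain
\begin{equation}\label{final}
T\le KN^{-7},\qquad \int_0^T\sup_{k\ge N}\big(|s_k|+\epsilon_k\big)\,dt\le KN^{-13}.
\end{equation}

The velocity is odd, so it has mean zero on $\Omega_k$. Morrey's inequality, \eqref{dec} and \eqref{Fk} give
\[
\sup_{\Omega_k}|u|\le Cr_k\|\nabla u\|_k\le Cr_k(|s_k|+\epsilon_k).
\]
By \eqref{final}, for $N$ large and $x\in\Sigma_k$,
\begin{equation}\label{B1better}
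|X(x,t)-x|\le CKN^{-13}r_k\le\tfrac12|\delta||x| .
\end{equation}

Estimates \eqref{B1better} and \eqref{B2better} improve \eqref{B1} and \eqref{B2} by a factor of two, and the improved bounds hold at $t=0$. Moreover, the functions
\[
t\mapsto\sup_{k\ge N}\,\sup_{x\in\Sigma_k}\frac{|X(x,t)-x|}{|x|},\qquad t\mapsto\sup_{k\ge N}\,y_k(t)\,e^{k^3-R(t)}
\]
are continuous on $[0,a]$. For the first, this is because $X$ is smooth and $X(0,t)=0$. For the second, \eqref{z} shows that $\log y_k$ is Lipschitz in time, uniformly in $k$.

Thus \eqref{B1} and \eqref{B2} hold with $T=a$. But then \eqref{final} says that $N^{-6}\le KN^{-7}$, which is false for $N$ large. This proves Proposition \ref{prop}, and with it Theorem \ref{thmstructure}. \qed

\section{Proof of Theorem \ref{thmheat}}\label{sec3}

The functions
\[
\tilde\mu(\lambda)=1+\delta\lambda,\qquad g(\lambda)=\tfrac12\lambda(1-\lambda^2)(1+\delta\lambda)
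\]
satisfy \eqref{hyp}. Let $a$, $M$ and $\lambda_0$ be given by \eqref{param} and \eqref{data} for this pair, and set
\[
\tilde\rho_0=1+\frac{\lambda_0}{e\sqrt{1-\lambda_0^2}},\qquad \rho_0(x)=\tilde\rho_0(Mx).
\]
For $N$ large, \eqref{smalldata} gives $1\le\tilde\rho_0\le1+2\lambda_0$ and $\|\rho_0-1\|_{C^m}<\varepsilon$. We may also assume that $a<\varepsilon$.

Let $(\rho,u,\theta)$ be the smooth solution of \eqref{NS}, \eqref{heat} with data $(\rho_0,aMV(Mx),1)$. On $[0,T_*)$ define
\[
\zeta=(\rho-1)e^\theta\ge0,\qquad \lambda=\frac{\zeta}{\sqrt{1+\zeta^2}}\in[0,1).
\]
Then $\lambda(x,0)=\lambda_0(Mx)$, and the viscosity \eqref{law} equals $\tilde\mu(\lambda)$. Since $D_t\zeta=\zeta D_t\theta$,
\[
\rho D_t\lambda=\lambda(1-\lambda^2)\,\rho D_t\theta=g(\lambda)|\D u|^2 .
\]
So $(\rho,u,\lambda)$ is a smooth solution of \eqref{NS}, \eqref{structure}. Apply Proposition \ref{prop} with density $\tilde\rho_0$, together with the rescaling that follows its statement. This gives $T_*\le a/M^2<\varepsilon$. By the local theory, the $H^3$ norm of $(\rho,u,\theta)$ is unbounded as $t\to T_*$. \qed

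\end{document}
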